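\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,cite,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\let\Re=\undefined\DeclareMathOperator{\Re}{Re}
\let\Im=\undefined\DeclareMathOperator{\Im}{Im}
\def\R{\mathbb{R}}
\def\T{\mathcal{T}}

\begin{document}
\title[An elementary proof of threshold blow-up or grow-up]
{An elementary proof of threshold blow-up or grow-up for the 3D cubic
NLS with a repulsive inverse-power potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ardila, Ma, and Wang recently studied the focusing cubic Schr\"odinger
equation on $\R^3$ with potential $a|x|^{-\mu}$, $a>0$, $1<\mu\leq2$.
They proved that every solution with negative virial at the mass--energy
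threshold blows up or grows up in each time direction. We derive their
theorem directly from the sharp Gagliardo--Nirenberg inequality and one
truncated virial identity. The proof uses no concentration--compactness,
stability theory, or modulation analysis, and no result on the dynamics
of the free equation.
\end{abstract}
\maketitle

\section{Introduction}

This note concerns the initial-value problem
\begin{equation*}\label{NLSV}
\begin{cases}
i\partial_tu+\Delta u-V(x)u+|u|^2u=0,\\
u(0)=u_0\in H^1(\R^3),
\end{cases}
\tag{$\mathrm{NLS}_V$}
\end{equation*}
in which, throughout,
\[
V(x)=a|x|^{-\mu},\qquad a>0,\qquad 1<\mu\leq2.
\]
The associated mass, energy, and virial functional are
\begin{align*}
M(f)&=\|f\|_{L^2}^2,\\
E_V(f)&=\frac12\|\nabla f\|_{L^2}^2+\frac12\int V|f|^2\,dx
        -\frac14\|f\|_{L^4}^4,\\
K_V(f)&=\|\nabla f\|_{L^2}^2+\frac\mu2\int V|f|^2\,dx
        -\frac34\|f\|_{L^4}^4.
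\end{align*}
A solution with maximal lifespan $(T_-,T_+)$ \emph{blows up} in positive
time if $T_+<\infty$. It \emph{grows up} in positive time if $T_+=\infty$
and $\limsup_{t\to\infty}\|\nabla u(t)\|_{L^2}=\infty$. The same terms are
used for negative time.

We begin with what is known for $V=0$. Let $Q$ be the positive radial
$H^1$ solution of $-\Delta Q+Q=Q^3$. When $M(u)E_0(u)<M(Q)E_0(Q)$,
solutions with $K_0>0$ scatter \cite{HR,DHR}, and those with $K_0<0$ blow
up or grow up \cite{HR10,DWZ}. Yang \cite{Y} has recently excluded grow-up
in this range, with a lifespan bound that depends on the gap to the
threshold. At the threshold itself, Duyckaerts and Roudenko \cite{DR}
found a solution $Q^+$ with $K_0<0$ that converges to $e^{it}Q$ as
$t\to\infty$. Gustafson and Inui \cite{GI} showed that, up to symmetries,
all other threshold solutions with $K_0<0$ blow up or grow up in each time
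direction.

The level $M(Q)E_0(Q)$ is also the threshold for \eqref{NLSV}
\cite{KMVZ,GWY}. Scattering at this level for $K_V>0$ is due to Miao,
Murphy, and Zheng \cite{MMZ} when $\mu=2$, and to Ardila, Hamano, and
Ikeda \cite{AHI} when $\mu<2$. The latter paper also proves blow-up for
radial or finite-variance data with $K_V<0$. General data were treated by
Ardila, Ma, and Wang \cite{AMW}, and our aim is to give a short proof of
their theorem.

\begin{theorem}[Blow-up or grow-up, \cite{AMW}]\label{main}
Assume that $u_0\in H^1(\R^3)$ obeys
\begin{equation}\label{threshold}
M(u_0)=M(Q),\qquad E_V(u_0)=E_0(Q),\qquad K_V(u_0)<0.
\end{equation}
Then the maximal solution of \eqref{NLSV} blows up or grows up in positive
time, and it blows up or grows up in negative time.
\end{theorem}

\begin{remark}\label{scaling}
As noted in \cite{AMW}, the two equalities in \eqref{threshold} can be
relaxed to $M(u_0)E_V(u_0)=M(Q)E_0(Q)$. Indeed, for
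$\lambda=M(u_0)/M(Q)$, the function $\lambda u(\lambda^2t,\lambda x)$ then
satisfies \eqref{NLSV} and \eqref{threshold} with $a\lambda^{2-\mu}$ in
place of $a$.
\end{remark}

\subsection{Outline of the proof of Theorem~\ref{main}}

The content of the theorem is the following proposition.

\begin{proposition}\label{forward}
If $u_0$ obeys \eqref{threshold} and $T_+=\infty$, then
$\sup_{t\geq0}\|\nabla u(t)\|_{L^2}=\infty$.
\end{proposition}

\subsubsection{Main difficulties}

Put
\[
\delta(f)=\|\nabla f\|_{L^2}^2+\int V|f|^2\,dx-\|\nabla Q\|_{L^2}^2,
\qquad \delta(t)=\delta(u(t)).
\]
The variance $I_R$ of $u$, truncated at radius $R$, satisfies
$I_R''\leq-4\delta$ up to errors coming from $|x|>R$. At the threshold
$\delta(t)$ is positive, but the conservation laws do not keep it away
from zero. The errors must therefore be small \emph{relative to
$\delta(t)$}. In \cite{AMW} this is achieved by modulating around $Q$, for
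solutions along which $\delta$ stays small. The general case is reduced to
that one by means of a profile decomposition, two nonlinear embedding
lemmas, and the theorems of \cite{HR10,GI}.

\subsubsection{Strategy of the proof}

We treat all sizes of $\delta$ at once, with a single weight centered at
the origin. Suppose that $u$ is bounded in $H^1$, and consider a time at
which $I_R\ll R^2$, so that little mass lies in $|x|>R/2$. We apply the
sharp Gagliardo--Nirenberg inequality to $u$, to $u$ times a phase, and to
$u$ times a cutoff. This gives, respectively,
\[
\delta\gtrsim R^{-1},\qquad
|I_R'|\lesssim\delta\sqrt{I_R},\qquad
\int_{|x|>R}|u|^4\,dx\ll\delta+R^{-2}.
\]
The first and third bounds yield $I_R''\leq-2\delta$. By the second, the
quantity
\[
F_R=I_R'+\|\nabla Q\|_{L^2}\sqrt{I_R}
\]
then decreases at a rate $\gtrsim R^{-1}$. Since $F_R(0)=o(R)$, this
monotonicity keeps $I_R\ll R^2$ for all time. Hence $I_R'\to-\infty$,
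which is impossible.

Several ingredients are borrowed. Multiplying by a phase is an idea of
Banica \cite{B}. It was used at the threshold for finite-variance data in
\cite[Claim~5.4]{DR} and \cite[Lemma~2.13]{AHI}, and together with the
square root of the variance in \cite{DR15}. The bound
$\int V|u|^2\,dx\lesssim\delta^2$, which lies behind the first estimate,
appears in the modulation analysis of \cite{MMZ,AHI,AMW}. Controlling the
exterior mass by the truncated variance itself, within a continuity
argument, goes back to Ogawa and Tsutsumi \cite{OT}; see \cite{MC} for a
recent use. From Du, Wu, and Zhang \cite{DWZ} we take the bounds
$I_R(0)=o(R^2)$ and $I_R'(0)=o(R)$, and the interpolation of the exterior
mass against a bounded norm. What we add is the exterior estimate of
Lemma~\ref{exterior}, and the observation that $F_R$ closes the continuity
argument without any gap to the threshold.

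\subsection{Organization of the paper}

Section~\ref{S:prelim} contains the variational estimates and
Section~\ref{S:virial} the virial estimates. They are combined in
Section~\ref{S:proof}. The appendix treats data of finite variance. Apart
from the Sobolev and Hardy inequalities, we quote only the local theory,
the variational facts \eqref{pohozaev}--\eqref{weinstein}, and the virial
identities \eqref{vir1}--\eqref{vir2}.

\section{Preliminaries}\label{S:prelim}

\subsection{Local theory}

Each $u_0\in H^1(\R^3)$ generates a unique maximal solution
$u\in C((T_-,T_+);H^1)$ of \eqref{NLSV}, along which $M$ and $E_V$ are
constant; see \cite[Theorem~1.1]{GWY} and \cite[Theorem~2.15]{KMVZ}. By
Hardy's inequality, $f\mapsto\int V|f|^2\,dx$ is continuous on $H^1$, so
$\delta(t)$ is continuous.

\subsection{Variational analysis}

We abbreviate
\[
G=\|\nabla Q\|_{L^2}^2,\qquad N(f)=\tfrac34\|f\|_{L^4}^4.
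\]
The Pohozaev identities and Weinstein's sharp Gagliardo--Nirenberg
inequality \cite{W} read
\begin{gather}
N(Q)=G,\qquad E_0(Q)=\tfrac16G,\label{pohozaev}\\
\|f\|_{L^4}^4\leq
\frac{\|Q\|_{L^4}^4}{\|Q\|_{L^2}\|\nabla Q\|_{L^2}^3}\,
\|f\|_{L^2}\|\nabla f\|_{L^2}^3,\qquad f\in H^1(\R^3).\label{weinstein}
\end{gather}
We use them in the form
\begin{equation}\label{GN}
\|\nabla f\|_{L^2}^2\geq G^{1/3}N(f)^{2/3}
\qquad\text{whenever }M(f)\leq M(Q).
\end{equation}
Since $E_V(f)=\frac12(G+\delta(f))-\frac13N(f)$, we also have
\begin{equation}\label{N-delta}
N(f)=G+\tfrac32\delta(f)\qquad\text{whenever }E_V(f)=E_0(Q).
\end{equation}
Let
\[
\T=\{f\in H^1(\R^3):\ M(f)=M(Q),\ E_V(f)=E_0(Q),\ \delta(f)>0\}.
\]

\begin{lemma}[Invariance]\label{sign}
If $u_0$ obeys \eqref{threshold}, then $u(t)\in\T$ for all
$t\in(T_-,T_+)$.
\end{lemma}

\begin{proof}
By \eqref{GN} and $K_V(u_0)<0$,
\[
G^{1/3}N(u_0)^{2/3}\leq\|\nabla u_0\|_{L^2}^2<N(u_0).
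\]
Thus $N(u_0)>G$, and $\delta(0)>0$ by \eqref{N-delta}. If $\delta(t)=0$ at
some time, then $N(u(t))=G$, and \eqref{GN} gives
$\|\nabla u(t)\|_{L^2}^2\geq G$. But then
$\delta(t)\geq\int V|u(t)|^2\,dx>0$. So $\delta$ never vanishes, and by
continuity it stays positive.
\end{proof}

\begin{lemma}[Potential energy and momentum]\label{phase}
Let $f\in\T$, and let $w$ be a smooth real function with
$f\nabla w\in L^2$. Then
\begin{align}
\int V|f|^2\,dx&\leq\frac{\delta(f)^2}{4G},\label{potential}\\
\Bigl(\Im\int\overline f\,\nabla f\cdot\nabla w\,dx\Bigr)^2
&\leq\frac{\delta(f)^2}{4G}\int|\nabla w|^2|f|^2\,dx.\label{momentum}
\end{align}
\end{lemma}

\begin{proof}
Write $\delta=\delta(f)$ and let $\lambda\in\R$. We apply \eqref{GN} to
$e^{i\lambda w}f$, and then use \eqref{N-delta} and the Taylor bound
$(1+s)^{2/3}\geq1+\frac23s-\frac19s^2$ for $s\geq0$:
\[
\|\nabla(e^{i\lambda w}f)\|_{L^2}^2
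\geq G\Bigl(1+\frac{3\delta}{2G}\Bigr)^{2/3}
\geq G+\delta-\frac{\delta^2}{4G}.
\]
Expanding the left side and recalling that
$G+\delta=\|\nabla f\|_{L^2}^2+\int V|f|^2\,dx$, we find
\[
\lambda^2\int|\nabla w|^2|f|^2\,dx
+2\lambda\Im\int\overline f\,\nabla f\cdot\nabla w\,dx
+\frac{\delta^2}{4G}\geq\int V|f|^2\,dx\geq0.
\]
The case $\lambda=0$ is \eqref{potential}. The left side is nonnegative
for all $\lambda$, so its discriminant is nonpositive. This is
\eqref{momentum}.
\end{proof}

The next lemma takes the place of modulation theory. Its point is that the
interior part of $f$ already requires kinetic energy almost $G$, which
leaves only about $\delta(f)$ for the exterior part. Fix $C_S$ such that
$\|h\|_{L^6}^2\leq C_S\|\nabla h\|_{L^2}^2$ on $H^1(\R^3)$.

\begin{lemma}[Exterior estimate]\label{exterior}
Let $f\in\T$ and $R>0$, and suppose that
$\sigma:=C_S\|f\|_{L^3(|x|>R/2)}^2\leq\frac13$. Then
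\[
\int_{|x|>R}|f|^4\,dx\leq2\sigma\bigl(\delta(f)+\pi^2M(Q)R^{-2}\bigr).
\]
\end{lemma}

\begin{proof}
Let $\theta$ be the continuous function that equals $0$ for $|x|\leq R/2$,
equals $\pi/2$ for $|x|\geq R$, and is affine in $|x|$ in between. Thus
$|\nabla\theta|\leq\pi/R$. Set
\[
g=f\cos\theta,\qquad h=f\sin\theta,\qquad
X=\int|f|^2|h|^2\,dx\geq\int_{|x|>R}|f|^4\,dx.
\]
Since $|f|^4-|g|^4=(|f|^2+|g|^2)|h|^2\leq2|f|^2|h|^2$ and $N(f)>G$, we
have $N(g)\geq G-\frac32X$. As $M(g)\leq M(Q)$, inequality \eqref{GN}
gives
\[
\|\nabla g\|_{L^2}^2\geq\min\{G,N(g)\}\geq G-\tfrac32X.
\]
On the other hand, the product rule gives the IMS localization formula
$|\nabla g|^2+|\nabla h|^2=|\nabla f|^2+|\nabla\theta|^2|f|^2$, whence
\[
\|\nabla g\|_{L^2}^2+\|\nabla h\|_{L^2}^2
\leq G+\delta(f)+\pi^2M(Q)R^{-2}.
\]
Subtracting the two estimates bounds $\|\nabla h\|_{L^2}^2$. By the
H\"older and Sobolev inequalities,
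\[
X\leq\|f\|_{L^3(|x|>R/2)}^2\|h\|_{L^6}^2
\leq\sigma\|\nabla h\|_{L^2}^2
\leq\sigma\bigl(\delta(f)+\pi^2M(Q)R^{-2}+\tfrac32X\bigr).
\]
Since $\frac32\sigma\leq\frac12$, the last term can be absorbed on the
left.
\end{proof}

\section{Virial estimates}\label{S:virial}

In this section $u$ is a solution whose data obey \eqref{threshold}. By
Lemma~\ref{sign}, $u(t)\in\T$ at every time.

\subsection{Virial identity}

Let $w$ be smooth, real, radial, and constant outside a ball. Then
$I(t)=\int w|u(t)|^2\,dx$ is of class $C^2$, and
\begin{align}
I'&=2\Im\int\overline u\,\nabla u\cdot\nabla w\,dx,\label{vir1}\\
I''&=\int\Bigl(4\Re\sum_{j,k}w_{jk}\overline{u_j}u_k
 -2\nabla w\cdot\nabla V\,|u|^2-\Delta w\,|u|^4
 -\Delta^2w\,|u|^2\Bigr)dx,\label{vir2}
\end{align}
where subscripts denote partial derivatives. The same holds for $w=|x|^2$
if $|x|u_0\in L^2$. For these standard identities, see
\cite[Section~2]{KMVZ}, \cite{GWY}, and \cite[Section~2.3]{AHI}.

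\subsection{Truncated virial identity}

Fix a smooth concave function $\Phi$ on $[0,\infty)$ that equals $s$ on
$[0,1]$ and is constant on $[2,\infty)$. Concavity implies
\[
0\leq\Phi'\leq1,\qquad s\Phi'(s)\leq\Phi(s),\qquad
\min\{s,1\}\leq\Phi(s)\leq\min\{s,2\}.
\]
For $R\geq1$, define
\[
w_R(x)=R^2\Phi(|x|^2/R^2),\qquad I_R(t)=\int w_R|u(t)|^2\,dx.
\]
Note that $I_R>0$, so $\sqrt{I_R}$ is differentiable.

\begin{lemma}\label{virial}
There is a constant $C_1>0$, independent of $R$ and $t$, such that
\begin{gather}
|I_R'|\leq2\delta\sqrt{I_R/G},\label{first}\\
I_R''\leq-4\delta+C_1\int_{|x|>R}|u|^4\,dx+C_1R^{-2}.\label{second}
\end{gather}
\end{lemma}

\begin{proof}
With $\Phi'$ and $\Phi''$ evaluated at $|x|^2/R^2$, we have
\[
\nabla w_R=2\Phi'x,\qquad
\nabla^2w_R=2\Phi'\operatorname{Id}+4R^{-2}\Phi''\,x\otimes x
\leq2\operatorname{Id}.
\]
In particular $|\nabla w_R|^2\leq4|x|^2\Phi'\leq4w_R$, so \eqref{first}
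follows from \eqref{vir1} and \eqref{momentum}.

Next, $-2\nabla w_R\cdot\nabla V=4\mu\Phi'V\leq8V$. Moreover
$\Delta w_R=6$ for $|x|\leq R$, while $|\Delta w_R|\lesssim1$ and
$|\Delta^2w_R|\lesssim R^{-2}$ everywhere. Hence \eqref{vir2} gives
\[
I_R''\leq8(G+\delta)-8N(u)+C_1\int_{|x|>R}|u|^4\,dx+C_1R^{-2}.
\]
By \eqref{N-delta}, the first two terms add up to $-4\delta$.
\end{proof}

\section{Proof of the main result}\label{S:proof}

\begin{proof}[Proof of Proposition~\ref{forward}]
Assume that $T_+=\infty$ and that $\|\nabla u(t)\|_{L^2}$ is bounded for
$t\geq0$. Then $A:=\sup_{t\geq0}\|u(t)\|_{L^6}$ is finite. Fix
$\varepsilon>0$ so small that
\begin{equation}\label{epsilon}
4\varepsilon^2\leq\tfrac12M(Q),\qquad
2\varepsilon AC_S\leq\min\Bigl\{\frac13,\frac1{2C_1}\Bigr\}.
\end{equation}
Set $c=\sqrt{2aGM(Q)}$ and $C_2=C_1+\pi^2M(Q)$. For
$R\geq\max\{1,C_2/c\}$, let
\[
F_R(t)=I_R'(t)+\sqrt{GI_R(t)}.
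\]

\emph{Step 1: Monotonicity.} We show that, for each $t\geq0$,
\begin{equation}\label{monotone}
I_R(t)\leq\varepsilon^2R^2\quad\Longrightarrow\quad F_R'(t)\leq-c/R.
\end{equation}
Since $w_R\geq R^2/4$ for $|x|\geq R/2$, the hypothesis gives
\[
\|u(t)\|_{L^2(|x|>R/2)}\leq2\varepsilon.
\]
By \eqref{epsilon}, at least half of the mass then lies in $|x|\leq R$,
where $V\geq aR^{-\mu}\geq aR^{-2}$. So \eqref{potential} yields
\begin{equation}\label{lower}
\delta(t)\geq c/R\geq C_2R^{-2}.
\end{equation}
Also, by interpolation,
\begin{equation}\label{interpolation}
\|u(t)\|_{L^3(|x|>R/2)}^2
\leq\|u(t)\|_{L^2(|x|>R/2)}\|u(t)\|_{L^6}\leq2\varepsilon A.
\end{equation}
In view of \eqref{epsilon}, Lemma~\ref{exterior} applies to $u(t)$, and
$2\sigma C_1\leq1$. Inserting its conclusion in \eqref{second} and using
\eqref{lower}, we obtain
\[
I_R''(t)\leq-3\delta(t)+C_2R^{-2}\leq-2\delta(t).
\]
Finally, \eqref{first} says that $|(\sqrt{GI_R})'|\leq\delta$. Therefore
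$F_R'(t)\leq-\delta(t)\leq-c/R$, which proves \eqref{monotone}.

\emph{Step 2: The continuity argument.} By dominated convergence,
\[
R^{-2}I_R(0)\leq\int\min\{|x|^2/R^2,2\}\,|u_0|^2\,dx\longrightarrow0
\qquad\text{as }R\to\infty.
\]
Then $I_R'(0)=o(R)$ by \eqref{first}. We may thus fix $R$ so large that
\[
I_R(0)<\varepsilon^2R^2,\qquad F_R(0)<\sqrt G\,\varepsilon R.
\]
Suppose that $I_R$ reaches the value $\varepsilon^2R^2$ at a positive
time, and let $t_1$ be the first such time. Then $I_R'(t_1)\geq0$, and so
\[
F_R(t_1)\geq\sqrt G\,\varepsilon R>F_R(0).
\]
This is impossible, because $F_R$ decreases on $[0,t_1]$ by
\eqref{monotone}.

Hence $I_R(t)<\varepsilon^2R^2$ for all $t\geq0$, and \eqref{monotone}
gives
\[
I_R'(t)\leq F_R(t)\leq F_R(0)-ct/R,\qquad t\geq0.
\]
Integrating, we find $I_R(t)<0$ for large $t$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $T_+=\infty$, then $\|\nabla u(t)\|_{L^2}$ is continuous on
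$[0,\infty)$ and, by Proposition~\ref{forward}, unbounded. So $u$ grows up
in positive time. For negative time, apply this to the solution
$\overline{u(-t)}$, whose data also obey \eqref{threshold}.
\end{proof}

\begin{remark}
The bound $A$ entered only through \eqref{interpolation}, where a bound in
any $L^q$ with $3<q\leq6$ would serve equally well. A forward-global
solution with data obeying \eqref{threshold} is therefore unbounded in
each of these spaces. The strict positivity of $a$ is what gives
\eqref{lower}. That estimate has no analogue for $V=0$, in agreement with
the existence of $Q^+$.
\end{remark}

\appendix
\section{Finite-variance blow-up}

Without truncation, the same functional recovers the finite-variance
result of \cite[Theorem~1.3(ii)]{AHI} and \cite[Appendix~A]{AMW}.

\begin{theorem}
If $M(u_0)E_V(u_0)=M(Q)E_0(Q)$, $K_V(u_0)<0$, and $|x|u_0\in L^2(\R^3)$,
then $T_-$ and $T_+$ are both finite.
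\end{theorem}

\begin{proof}
By the scaling in Remark~\ref{scaling} and time reversal, it suffices to
rule out $T_+=\infty$ under \eqref{threshold}. Let
$I(t)=\int|x|^2|u(t)|^2\,dx$. For the weight $|x|^2$, the proof of
Lemma~\ref{virial} gives $I''\leq-4\delta$ and $|(\sqrt{GI})'|\leq\delta$.
Hence $I'+\sqrt{GI}$ is decreasing. A positive concave function on
$[0,\infty)$ is nondecreasing, so $I'\geq0$, and it follows that $I$ is
bounded. Thus some fixed ball contains half of the mass at all times
$t\geq0$. By \eqref{potential}, $\inf_{t\geq0}\delta(t)>0$. Now
$I''\leq-4\delta$ contradicts $I>0$.
\end{proof}

\end{document}
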